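\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\hn}{\hat{\mathfrak{n}}}
\newcommand{\hv}{h^{\vee}}
\newcommand{\lt}{(\!(t)\!)}
\newcommand{\GR}{\mathrm{Gr}_G}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\DM}{D_{crit}\text{-mod}(\GR)}
\newcommand{\gm}{\hg_{crit}\text{-mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}

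\title{Twisted global sections on the affine Grassmannian via a change of level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Fortuna, extending a theorem of Frenkel and Gaitsgory, showed that the twisted global section functors $\Gamma^\lambda$ on critically twisted $D$-modules on the affine Grassmannian are exact and faithful. We give a short proof, including the case $\lambda=0$, which does not use the center at the critical level. Tensoring with an integrable module of level one moves the problem to a non-critical level, where a computation with $\sltwo$ and the Sugawara operator settle it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{}
Fix a complex simple Lie algebra $\g$ with dual Coxeter number $\hv$, and a connected algebraic group $G$ with Lie algebra $\g$, for instance the adjoint group. Normalize the invariant form so that long roots have square length $2$. The affine algebra $\hg=\g\lt\oplus\C\mathbf 1$ has the bracket
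\[
[xt^i,yt^j]=[x,y]t^{i+j}+i\,\delta_{i+j,0}\,(x,y)\mathbf 1 .
\]
All $\hg$-modules are discrete. A module has \emph{level} $k$ if $\mathbf 1$ acts by $k$, and the level $-\hv$ is called \emph{critical}.

\subsection{}
Write $D_k\text{-mod}(\GR)$ for the category of $k$-twisted right $D$-modules on $\GR=G\lt/G[[t]]$. The twist is normalized so that $\hg$ acts on sections at level $k$. Frenkel and Gaitsgory \cite{FG} proved that at the critical level the global section functor is exact and faithful. Chen and Fortuna \cite{CF} defined a twisted version $\Gamma^\lambda$ of this functor for each dominant weight $\lambda$, and showed that it has the same two properties. Our aim is to give an elementary proof of both results.

\subsection{}
The definition of $\Gamma^\lambda$ goes through the loop group. Let $\pi:G\lt\to\GR$ be the projection. For a twisted $D$-module $\F$ put
\[
M_\F=\Gamma(G\lt,\pi^*\F)=\bigcup_Y\Gamma(\pi^{-1}(Y),\pi^*\F_Y).
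\]
Here $Y$ runs over the closed subschemes of finite type of $\GR$, and $\F_Y\subset\F$ is the subsheaf of sections scheme-theoretically supported on $Y$. Each $\pi^{-1}(Y)$ is affine, and $G[[t]]$ acts on $M_\F$ by right translations.

Arkhipov and Gaitsgory showed that $\F\mapsto M_\F$ identifies twisted $D$-modules on $\GR$ with $G[[t]]$-integrable modules over chiral differential operators. We only need the following part of their theorem; see \cite{AG}, and also \cite[Theorem 2.5]{FG} and \cite[\S1.12]{FG2}.

\begin{thm}\label{AG}
The functor $\F\mapsto M_\F$ on $D_k\text{-mod}(\GR)$ is exact and faithful. The action of $\g[[t]]$ on $M_\F$ extends to an action of $\hg$ of level $-k-2\hv$, called the right action. It commutes with a second action of $\hg$, of level $k$, called the left action.
\end{thm}

Let $V^\lambda$ be the irreducible $G$-module of highest weight $\lambda$, and let $\mathbb V^\lambda$ be the $\hg$-module of critical level induced from it. For $\F\in\DM$ one sets
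\begin{equation}\label{def}
\Gamma^\lambda(\F)=\Hom_{\hg}(\mathbb V^\lambda,M_\F)=\Hom_{G[[t]]}(V^\lambda,M_\F),
\end{equation}
using the right action. In particular $\Gamma^0(\F)=\Gamma(\GR,\F)$. Weights are always understood to be weights of $G$, since for any other weight of $\g$ the space \eqref{def} is zero.

The left action makes $\Gamma^\lambda(\F)$ a module of critical level. The center of the completed enveloping algebra acts on it through its image in $\mathrm{End}(\mathbb V^{\tau(\lambda)})$, where $\tau(\lambda)=-w_0(\lambda)$ and $w_0$ is the longest element of the Weyl group; see \cite[Theorem 5.4]{FG}. Modules with this property form the category $\gm_{reg,\tau(\lambda)}$. Exactness and faithfulness concern only the underlying vector spaces, so the center will play no further role.

\subsection{Statement of the Main Theorem}

\begin{thm}[\cite{FG} for $\lambda=0$, \cite{CF} in general]\label{main}
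Let $\lambda$ be a dominant weight. Then
\[
\Gamma^\lambda:\DM\longrightarrow\gm_{reg,\tau(\lambda)}
\]
is an exact and faithful functor.
\end{thm}

The proof has three steps. Let $L$ be an irreducible integrable $\hg$-module of level one.
\begin{itemize}
\item As a $G[[t]]$-module, a direct sum of copies of $M_\F$ is isomorphic to $M\otimes L$, where $M$ is a $G[[t]]$-integrable $\hg$-module of the non-critical level $-\hv-1$ (Lemma \ref{shift}).
\item For every such $M$, the higher cohomology of $t\g[[t]]$ with coefficients in $M\otimes L$ vanishes (Theorem \ref{vanish}). This gives exactness.
\item If $M\neq0$, then $M\otimes L$ has a non-zero $G[[t]]$-invariant vector for a suitable $L$ (Lemma \ref{inv}). This gives faithfulness for $\lambda=0$. The general case follows by taking the leading coefficient of a Laurent series.
\end{itemize}

\subsection{}
In \cite{FG} and \cite{CF}, exactness is deduced from a Kashiwara lemma for a renormalized chiral algebroid; see also \cite[\S2]{FG3}. That argument needs the Feigin--Frenkel description of the center, the Poisson geometry of opers, a theorem on the support of $G[[t]]$-integrable modules, and a projectivity theorem for $\mathbb V^\lambda$. Faithfulness is proved there by convolution and the geometric Satake equivalence. The later localization theorem of Raskin and Yang \cite{RY} also rests on the center, and we know of no earlier proof of exactness that avoids it, even for $\lambda=0$. None of these results is used below. Besides Theorem \ref{AG}, which underlies the definition of $\Gamma^\lambda$, we use Kostant's theorem and textbook facts on affine algebras and loop groups.

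Several of our tools have well-known sources. Tensoring a $D$-module with a representation of the group, and splitting the result by a Casimir operator, is the method of Beilinson and Bernstein \cite{BB}. For its affine versions at negative level see \cite{KT} and \cite[\S7.15]{BD}. The idea of studying global sections through the right action on $M_\F$ comes from \cite{FG}. Lemma \ref{rec} is a variant of the recursion for extensions between Verma modules (see \cite{GJ}, \cite{C}), and the map $f^m$ in its proof is familiar from Enright's completions \cite{E}. The count in \S\ref{count} is modelled on Lusztig's bound for the structure constants of an affine Hecke algebra \cite[\S7]{L}; compare the bound on the number of folds of a positively folded gallery in \cite{GS}.

\subsection{}
Section \ref{s1} describes the change of level. Section \ref{s2} reduces exactness to a statement on Verma modules, Proposition \ref{verma}, which is proved in Section \ref{s3}. Section \ref{s4} treats faithfulness.

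\subsection{Conventions}
Fix a triangular decomposition $\g=\n^-\oplus\h\oplus\n$. Let $W$ be the Weyl group, $\rho$ the half sum of the positive roots, and $N$ the number of positive roots. Put
\[
\fk=t\g[[t]],\qquad \hn=\n\oplus\fk,\qquad c(\nu)=|\nu+\rho|^2-|\rho|^2 .
\]
The cohomology of an open subalgebra $\mathfrak a\subset\hn$ with coefficients in $X$ is computed by the complex $C^\bullet(\mathfrak a,X)=\Lambda^\bullet\mathfrak a^*\otimes X$, where $\mathfrak a^*$ is the continuous dual. It commutes with direct limits in $X$.

For $k\in\Z$, let $P_k$ be the set of integral weights $b$ of $\h\oplus\C\mathbf 1$ with $b(\mathbf 1)=k$, and write $\bar b=b|_\h$. We identify $P_0$ with the weight lattice of $\g$. An element of the affine root lattice is written $\beta=\bar\beta+j\delta$, and for $b\in P_k$ we put $(b,\beta)=(\bar b,\bar\beta)+kj$. The reflection in a real root $\beta$ acts by
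\[
s_\beta b=b-\langle b,\beta^\vee\rangle\bar\beta,\qquad \langle b,\beta^\vee\rangle=2(b,\beta)/|\bar\beta|^2 .
\]
On $P_0$ this is the reflection $s_{\bar\beta}\in W$. The words \emph{simple root} refer to $\hg$. The weight $\hat\rho\in P_{\hv}$ extending $\rho$ satisfies $\langle\hat\rho,\alpha^\vee\rangle=1$ for all simple roots $\alpha$.

\section{The change of level}\label{s1}

\subsection{}
It suffices to prove Theorem \ref{main} for the simply connected cover $\tilde G$ of $G$. Indeed, $\F$ is the direct sum of its restrictions to the components of $\GR$. Left translations by $G\lt$ permute the components transitively and do not change the $G[[t]]$-module $M_\F$. So we may work on the neutral component, which is $\mathrm{Gr}_{\tilde G}$. There $M_\F$ is the space of invariants of $\ker(\tilde G\to G)$ in the corresponding module for $\tilde G$. This kernel acts trivially on $V^\lambda$, so \eqref{def} gives the same space for both groups.

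From now on $G$ is simply connected.

\subsection{}
Throughout the paper, $L$ denotes an irreducible integrable highest weight $\hg$-module of level one. Recall that $\hg$ is the Lie algebra of a central extension $\hat G$ of $G\lt$ by $\mathbb G_m$, split over $G[[t]]$. Each $L$ is an algebraic representation of $\hat G$ on which $\mathbb G_m$ acts with weight one; see \cite[\S4]{LS} and \cite[Chapter XIII]{Ku}.

We have $\GR=\hat G/(G[[t]]\times\mathbb G_m)$. Let $\mL$ be the equivariant line bundle attached to the weight one character of $\mathbb G_m$. The algebra $\hg$ acts on its local sections at level one, so $\F\mapsto\F\otimes\mL$ is an equivalence from $D_k\text{-mod}(\GR)$ to $D_{k+1}\text{-mod}(\GR)$.

\begin{lemma}\label{shift}
Let $\F\in\DM$. The right action on $M_{\F\otimes\mL}$ has level $-\hv-1$, and for every $L$ there is an isomorphism of $G[[t]]$-modules
\[
M_\F\otimes\underline L\;\simeq\;M_{\F\otimes\mL}\otimes L .
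\]
Here $\underline L$ is the vector space $L$ with the trivial action, and the action on the right hand side is diagonal.
\end{lemma}

\begin{proof}
By Theorem \ref{AG} the level is $-(1-\hv)-2\hv=-\hv-1$.

Let $L_{\GR}=G\lt\times^{G[[t]]}L$ be the bundle associated with the $G[[t]]$-module $L$. Then $\mL\otimes L_{\GR}=\hat G\times^{G[[t]]\times\mathbb G_m}L$, and the action map $(g,u)\mapsto gu$ trivializes this bundle. Hence
\[
\F\otimes\underline L\simeq(\F\otimes\mL)\otimes L_{\GR}
\]
as $\mO$-modules. Now pull back to $G\lt$, where $L_{\GR}$ becomes $\mO\otimes L$ with the diagonal action of $G[[t]]$, and take sections.
\end{proof}

\subsection{}\label{sug}
Every module of level $-\hv-1$ carries the Sugawara operator $S$, usually written $L_0$; see \cite[\S12.8]{K}. It commutes with all module maps and satisfies $[S,xt^j]=-j\,xt^j$. On a vector of $\h$-weight $\nu$ killed by $\hn$, it acts by $-c(\nu)/2$.

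For $b\in P_{-1}$, let $\Delta(b)$ be the Verma module of highest weight $b-\hat\rho$, and let $\overline\Delta(b)$ be its irreducible quotient. Both have level $-\hv-1$. Write $b'\prec b$ if either $|\bar b'|<|\bar b|$, or $|\bar b'|=|\bar b|$ and $(\bar b',\rho)<(\bar b,\rho)$. Each $b$ has finitely many predecessors. The following lemma is standard.

\begin{lemma}\label{neg}
Let $b\in P_{-1}$.
\begin{enumerate}
\item[(a)] The module $\Delta(b)$ has finite length. The composition factors of its maximal proper submodule have the form $\overline\Delta(b')$ with $b'\prec b$.
\item[(b)] If $(b,\alpha)\le0$ for every simple root $\alpha$, then $\Delta(b)$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $\Delta(b)$ is graded by the sums $\beta=\bar\beta+j\delta$ of simple roots. The graded pieces are the joint eigenspaces of $\h$ and $S$, so all subquotients are graded. Suppose a subquotient has a highest weight vector in degree $\beta$. Computing the eigenvalue of $S$ on it in two ways gives
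\begin{equation}\label{cas}
|\bar b-\bar\beta|^2=|\bar b|^2-2j .
\end{equation}
Since $j\geq0$, there are finitely many such $\beta$. The graded pieces are finite-dimensional, so the length is finite. If $\beta\neq0$, then either $j>0$ or $\bar\beta$ is a non-empty sum of positive roots of $\g$. In both cases $b-\bar\beta\prec b$. This proves (a).

Equation \eqref{cas} can be rewritten as $|\bar\beta|^2=2(b,\beta)$. Under the hypothesis of (b) the right hand side is at most $0$. Thus $\bar\beta=0$, and then $j=0$ by \eqref{cas}.
\end{proof}

\section{Proof of the Main Theorem}\label{s2}

This section is devoted to exactness. Faithfulness is proved in Section \ref{s4}.

\subsection{}
Lemma \ref{shift} reduces the question to the following statement, which no longer involves $D$-modules.

\begin{thm}\label{vanish}
Let $M$ be a $G[[t]]$-integrable $\hg$-module of level $-\hv-1$. Then $H^q(\fk,M\otimes L)=0$ for all $q>0$.
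\end{thm}

Indeed, taking $M=M_{\F\otimes\mL}$ we get $H^1(\fk,M_\F)\otimes\underline L=0$ for every $\F\in\DM$. Hence the functor $\F\mapsto (M_\F)^{\fk}$ is exact. Since $G$ is reductive, so is the functor $\Gamma^\lambda(\F)=\Hom_G(V^\lambda,(M_\F)^\fk)$.

\subsection{}
For $a\in P_0$ and $b\in P_{-1}$, consider the $\h$-weight space
\[
H^i(a,b)=H^i(\hn,\Delta(b)\otimes L)_{a-\rho}.
\]
As usual, $a$ is called \emph{regular} if it is orthogonal to no root of $\g$.

\begin{prop}\label{verma}
If $a$ is regular, then $H^i(a,b)=0$ for all $b\in P_{-1}$ and all $i>N$.
\end{prop}

\subsection{Proof of Theorem \ref{vanish}}
Call a weight module $X$ of level $-\hv-1$ \emph{good} if $H^i(\hn,X\otimes L)_{a-\rho}=0$ for all regular $a$ and all $i>N$. Extensions and direct limits of good modules are good. So is the quotient of a good module by a good submodule, by the long exact sequence. By Proposition \ref{verma}, Lemma \ref{neg}(a) and induction along $\prec$, every $\overline\Delta(b)$ is good. Therefore every quotient of a Verma module $\Delta(b)$ is good.

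The module $M$ is the union of the submodules generated by its finite-dimensional $G[[t]]$-stable subspaces. Such a subspace has a complete flag stable under $\h\oplus\hn$. So the submodule it generates has a finite filtration by quotients of modules $\Delta(b)$. Hence $M$ is good.

Now let $\nu$ be a dominant weight and take $a=w_0(\nu+\rho)$. Put $H^q=H^q(\fk,M\otimes L)$, which is a direct sum of finite-dimensional $\g$-modules. Consider the Hochschild--Serre spectral sequence
\[
E_2^{p,q}=H^p(\n,H^q)_{a-\rho}\ \Longrightarrow\ H^{p+q}(\hn,M\otimes L)_{a-\rho}.
\]
Kostant's theorem \cite{Ko} says that $H^p(\n,V^\mu)$ is a sum of lines of weights $w(\mu+\rho)-\rho$, one for each $w\in W$ of length $p$. Such a weight equals $a-\rho$ only for $w=w_0$ and $\mu=\nu$. Thus $E_2$ is concentrated in the column $p=N$, and
\[
\Hom_\g(V^\nu,H^q)\simeq H^{N+q}(\hn,M\otimes L)_{a-\rho}.
\]
For $q>0$ the right hand side vanishes, because $M$ is good. As $\nu$ was arbitrary, $H^q=0$. \qed

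\section{Proof of Proposition \ref{verma}}\label{s3}

We move $b$ by simple reflections until $\Delta(b)$ becomes irreducible. Each reflection costs at most one cohomological degree, and we will see that the total cost is at most $N$.

\subsection{}
We begin with $\sltwo=\langle e,h,f\rangle$. For a weight module $Z=\bigoplus Z_j$ and $m\in\Z$, let $K_m(Z)$ and $Q_m(Z)$ be the kernel and the cokernel of
\[
e:Z_{m-1}\longrightarrow Z_{m+1}.
\]
Let $M(n)$ be the Verma module of highest weight $n-1$. For an integer $n>0$ it contains $M(-n)$, with finite-dimensional quotient.

\begin{lemma}\label{sl2}
Let $m,n>0$ be integers, and let $E$ be a direct sum of finite-dimensional $\sltwo$-modules. Put $Z'=M(-n)\otimes E\subset Z=M(n)\otimes E$. Then:
\begin{enumerate}
\item[(a)] $Q_m(Z')=Q_{-m}(Z')=Q_m(Z)=0$, and $K_{-m}(Z')=K_{-m}(Z)$.
\item[(b)] The sequence $0\to K_m(Z')\to K_m(Z)\xrightarrow{f^{m-1}}Q_{-m}(Z)\to0$ is exact.
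\item[(c)] The map $f^m:K_m(Z)\to K_{-m}(Z')$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\dim E<\infty$. The operator $e$ is surjective on $M(-n)$. Filtering $E$ by the kernels of the powers of $e$, we see that it is surjective on $Z'$. In the same way, $f$ is injective on $Z$.

Put $Z''=Z/Z'$. For every $j$ we have $Q_j(Z')=0$, so the snake lemma gives
\[
0\to K_j(Z')\to K_j(Z)\to K_j(Z'')\to0,\qquad Q_j(Z)\simeq Q_j(Z'').
\]
Since $Z''$ is finite-dimensional, $Q_m(Z'')=K_{-m}(Z'')=0$, and $f^{m-1}:K_m(Z'')\to Q_{-m}(Z'')$ is bijective. This proves (a) and (b).

The operator $f^m$ takes highest weight vectors of weight $m-1$ to highest weight vectors. So it embeds $K_m(Z)$ into $K_{-m}(Z)=K_{-m}(Z')$. By (a),
\begin{align*}
\dim K_m(Z)&=\dim Z_{m-1}-\dim Z_{m+1}=\dim E_{m-n},\\
\dim K_{-m}(Z')&=\dim Z'_{-m-1}-\dim Z'_{-m+1}=\dim E_{n-m}.
\end{align*}
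These numbers are equal, which proves (c).
\end{proof}

\subsection{}
Let $d(a,b)$ be the least $d\in\Z_{\geq0}\cup\{\infty\}$ such that $H^i(a,b)=0$ for all $i>d$.

\begin{lemma}\label{rec}
Let $a\in P_0$ and $b\in P_{-1}$.
\begin{enumerate}
\item[(a)] If $(b,\alpha)\le0$ for every simple root $\alpha$, then $d(a,b)=0$.
\item[(b)] Let $\alpha$ be a simple root with $(a,\alpha)>0$ and $(b,\alpha)>0$, and let $s=s_\alpha$. Then
\[
d(a,b)=d(sa,sb),\qquad d(sa,b)\le\max\{\,d(sa,sb)+1,\ d(a,sb)\,\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{neg}(b), the module $\Delta(b)$ is irreducible, hence isomorphic to its contragredient dual. As an $\hn$-module, the latter is the ring $\mO(I_0)$ of functions on the pro-unipotent group $I_0$ with Lie algebra $\hn$. By the tensor identity, $\mO(I_0)\otimes L\simeq\mO(I_0)\otimes\underline L$. This module has no higher cohomology, by the Poincar\'e lemma.

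(b) Put $m=\langle a,\alpha^\vee\rangle$ and $n=\langle b,\alpha^\vee\rangle$. Let $e,h,f\in\hg$ be the $\sltwo$-triple of $\alpha$. Write $\hn=\C e\oplus\fu$, where the ideal $\fu$ is topologically spanned by the other positive root spaces. Let $\fu^-$ be the span of the root spaces opposite to those of $\fu$. Applying $f^n$ to the highest weight vector of $\Delta(b)$ gives an embedding $\Delta(sb)\subset\Delta(b)$. By the PBW theorem, as an embedding of $\sltwo$-modules it is
\[
M(-n)\otimes U(\fu^-)\subset M(n)\otimes U(\fu^-),
\]
with the adjoint action on $U(\fu^-)$.

Consider the complexes $C^\bullet(\fu,\Delta(sb)\otimes L)\subset C^\bullet(\fu,\Delta(b)\otimes L)$. Let $C'\subset C$ be the sums of their $\h$-weight spaces with weights in $a-\rho+\Z\bar\alpha$. These are complexes of $\sltwo$-modules, because $\sltwo$ normalizes $\fu$. The action of $\sltwo$ on $U(\fu^-)\otimes\Lambda^i\fu^*\otimes L$ is locally finite, so in each degree $C'\subset C$ has the form $Z'\subset Z$ of Lemma \ref{sl2}. The maps in that lemma are powers of $f$, so they commute with the differentials.

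The level of $\Delta(b)\otimes L$ is critical. Therefore $\h\oplus\C\mathbf 1$ acts on the $\h$-weight spaces of weights $a-\rho$ and $sa-\rho$ by $a-\hat\rho$ and $sa-\hat\rho$. In $C$ these two weight spaces are thus the $h$-eigenspaces $C_{m-1}$ and $C_{-m-1}$. Since $\hn=\C e\oplus\fu$, it follows that $H^\bullet(a,b)$ and $H^\bullet(sa,b)$ are computed by the total complexes of
\[
e:C_{m-1}\to C_{m+1}\qquad\text{and}\qquad e:C_{-m-1}\to C_{-m+1},
\]
respectively. The same holds with $sb$ and $C'$ in place of $b$ and $C$.

For each of these total complexes there is a long exact sequence
\[
\cdots\to H^i(\ker e)\to H^i(\mathrm{Tot})\to H^{i-1}(\coker e)\to\cdots .
\]
So Lemma \ref{sl2}(a) gives
\[
H^i(a,b)=H^i(K_m C),\qquad H^i(a,sb)=H^i(K_m C'),\qquad H^i(sa,sb)=H^i(K_{-m}C'),
\]
together with an exact sequence
\[
H^i(sa,sb)\to H^i(sa,b)\to H^{i-1}(Q_{-m}C).
\]
By Lemma \ref{sl2}(c) we have $H^i(a,b)\simeq H^i(sa,sb)$, which is the first assertion. Lemma \ref{sl2}(b) then gives an exact sequence
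\[
H^{i-1}(sa,sb)\to H^{i-1}(Q_{-m}C)\to H^i(a,sb).
\]
The second assertion follows from the last two sequences.
\end{proof}

\subsection{}\label{count}
For regular $a,v\in P_0$, let $\ell(a,v)$ be the number of root hyperplanes of $\g$ separating $a$ from $v$. It is at most $N$, and $\ell(wa,wv)=\ell(a,v)$ for $w\in W$. If $a$ and $v$ lie on the same side of the hyperplane of a reflection $s\in W$, then
\begin{equation}\label{len}
\ell(sa,v)\geq\ell(a,v)+1 .
\end{equation}
Indeed, we may take $v$ dominant. The inequality then says that $s_\gamma w$ is longer than $w$ when the roots $\gamma$ and $w^{-1}\gamma$ are positive, which is \cite[Proposition 5.7]{H}.

For $b\in P_{-1}$, let $R(b)$ be the set of positive real roots $\beta$ of $\hg$ with $(b,\beta)>0$. Call a regular weight $v\in P_0$ \emph{adapted} to $b$ if $(v,\beta)>0$ for all $\beta\in R(b)$. A root $\bar\beta+j\delta\in R(b)$ satisfies $(\bar b,\bar\beta)>j\ge0$. So $R(b)$ is finite, and any regular $v$ lying in a closed Weyl chamber containing $\bar b$ is adapted to $b$. Proposition \ref{verma} is therefore a consequence of the next lemma.

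\begin{lemma}
If $v$ is adapted to $b$, then $d(a,b)\le\ell(a,v)$ for all regular $a\in P_0$.
\end{lemma}

\begin{proof}
We use induction on the cardinality of $R(b)$. If $R(b)$ contains no simple root, apply Lemma \ref{rec}(a). Otherwise choose a simple root $\alpha\in R(b)$ and put $s=s_\alpha$. The reflection $s$ permutes the positive roots other than $\alpha$, so $R(sb)=s(R(b)\setminus\{\alpha\})$. Hence $sv$ is adapted to $sb$, and the inductive hypothesis applies to this pair.

Every regular weight is equal to $a$ or to $sa$ for some regular $a$ with $(a,\alpha)>0$. For such $a$, Lemma \ref{rec}(b) gives
\begin{align*}
d(a,b)&=d(sa,sb)\le\ell(sa,sv)=\ell(a,v),\\
d(sa,b)&\le\max\{\ell(sa,sv)+1,\ \ell(a,sv)\}=\max\{\ell(a,v)+1,\ \ell(sa,v)\}.
\end{align*}
Both $(a,\alpha)$ and $(v,\alpha)$ are positive, so the last maximum equals $\ell(sa,v)$ by \eqref{len}.
\end{proof}

This completes the proof that $\Gamma^\lambda$ is exact.

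\section{Faithfulness}\label{s4}

An exact functor is faithful if it kills no non-zero object. To check this we use the freedom to choose $L$ in Lemma \ref{shift}.

\subsection{}
We first produce invariant vectors.

\begin{lemma}\label{inv}
Let $M\neq0$ be a $G[[t]]$-integrable $\hg$-module of level $-\hv-1$. Then $(M\otimes L)^{G[[t]]}\neq0$ for some $L$.
\end{lemma}

\begin{proof}
Choose an irreducible $G[[t]]$-submodule of $M$. It is isomorphic to $(V^\mu)^*$ for some dominant $\mu$. Every integral weight of level one is conjugate to a dominant one under the affine Weyl group. So we can choose $L$ having an extremal vector $u$ of $\h$-weight $\mu$. Grade $L$ so that $u$ has degree $0$ and $xt^j$ has degree $j$. The square norm of an affine weight of $L$ is at most that of an extremal weight \cite[Proposition 11.4(a)]{K}. In other words, if the $\h$-weight $\nu$ occurs in degree $j$, then
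\begin{equation}\label{par}
|\nu|^2+2j\le|\mu|^2 .
\end{equation}

Let $E=\bigoplus_{j\ge0}E_j$ be the finite-dimensional $G[[t]]$-submodule of $L$ generated by $u$. Since $\mu$ is dominant, \eqref{par} shows that $\n[[t]]$ kills $u$. Hence $E_0=V^\mu$, and all $\h$-weights of $E$ are $\le\mu$. Suppose $V^\nu$ occurs in $E_j$ with $j>0$. Then $\nu\neq\mu$ by \eqref{par}, so $(\nu,\rho)<(\mu,\rho)$. Together with \eqref{par} this gives
\begin{equation}\label{strict}
c(\nu)+2j<c(\mu).
\end{equation}

Let $\Ind$ denote induction from $\g[[t]]$ to $\hg$ at level $-\hv-1$. The module $\Ind(E^*)$ has a grading operator $T$ which acts by $j$ on $E_j^*$ and satisfies $[T,xt^i]=-i\,xt^i$. By \S\ref{sug}, the operator $S-T$ commutes with $\hg$. It preserves the finite filtration of $\Ind(E^*)$ with successive quotients $\Ind(E_j^*)$, whose first term is the submodule $\Ind(E_0^*)$. On a summand $\Ind((V^\nu)^*)$ of $\Ind(E_j^*)$ it acts by $-c(\nu)/2-j$. By \eqref{strict}, the submodule $\Ind(E_0^*)$ is a generalized eigenspace of $S-T$, and so it is a direct summand.

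It follows that the embedding $E_0^*=(V^\mu)^*\to M$ extends to a $G[[t]]$-map $E^*\to M$. This map is a non-zero invariant vector in $M\otimes E\subset M\otimes L$.
\end{proof}

\subsection{}
The following proposition finishes the proof of Theorem \ref{main}.

\begin{prop}
If $\F\in\DM$ is non-zero, then $\Gamma^\lambda(\F)\neq0$ for every dominant $\lambda$.
\end{prop}

\begin{proof}
The module $M_{\F\otimes\mL}$ is non-zero. By Lemmas \ref{inv} and \ref{shift}, there is a non-zero $G[[t]]$-invariant vector $\sigma\in M_\F$. It lies in $M_Y=\Gamma(\pi^{-1}(Y),\pi^*\F_Y)$ for some $Y$.

Let $A$ be the ring of functions on the affine scheme $\pi^{-1}(Y)$, and let $g\in G(A\lt)$ be the tautological point. Put $V=(V^\lambda)^*$, choose $0\neq v\in V$, and consider the Laurent series
\[
\phi=g^{-1}(\sigma\otimes v)\in(M_Y\otimes V)\lt .
\]
Here $g^{-1}$ acts as an element of $\mathrm{End}(V)\otimes A\lt$. It is invertible, so $\phi\neq0$.

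Right translation by $\gamma\in G[[t]]$ fixes $\sigma$ and replaces $g^{-1}v$ by $\gamma^{-1}g^{-1}v$. Hence $\phi$ is invariant under the simultaneous action of $G[[t]]$ on $M_Y$ and on $V\lt$. The lowest non-zero coefficient of $\phi$ is then an invariant vector of $M_Y\otimes V$, where $G[[t]]$ acts on $V$ through $G$. It is a non-zero element of $(M_\F\otimes V)^{G[[t]]}=\Gamma^\lambda(\F)$.
\end{proof}

\end{document}
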